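\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal{GM}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[The correspondence for Grassmannian framed bundles]{A direct proof of the correspondence for Grassmannian framed bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Hitchin-Kobayashi correspondence of Bhosle, Biswas and Hurtubise for Grassmannian framed bundles. It rests on one integration by parts, and assumes no existence theorem for flat connections. The original statement fails where the weights $1/2$ and $-1/2$ occur together. We give a counterexample, and prove the theorem with either of its two spaces kept as it is and the other corrected.
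\end{abstract}
\maketitle

\section{Introduction}

Narasimhan and Seshadri \cite{NS} identified the polystable bundles of degree zero on a compact Riemann surface with the flat unitary ones. Mehta and Seshadri \cite{MS}, and later Biquard \cite{Bi}, did the same for parabolic bundles, one system of weights at a time. Bhosle, Biswas and Hurtubise \cite{BBH} introduced two compact spaces which carry all the weights at once:
\begin{itemize}
\item a space $GM$ of flat unitary connections, built from Jeffrey's extended moduli space \cite{Je} and one Grassmannian for each marked point $p_i$;
\item a geometric invariant theory quotient $\M$, parametrizing bundles $E$ of rank $n$ with $n$-planes $g_i\subset E_{p_i}\oplus\C^n$.
\end{itemize}
Their main theorem, at the end of \cite[Section 4]{BBH}, asserts that there is a smooth equivariant homeomorphism $C:GM\to\M$ which respects moment maps, and that the reductions are the parabolic moduli spaces. Their argument compares K\"ahler and algebraic quotients, applies the Mehta-Seshadri theorem to each reduction, and then lifts the result.

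This statement cannot be proved word for word. In Section \ref{counter} we find a case in which $GM$ has an open subset of real dimension five, and so is homeomorphic to no complex variety. To repair it, we let the interval $I=[a,b]$ of allowed weights vary, with $b-a\le1$, and obtain spaces $GM^I$ and $\M^I$. The symplectic space of \cite{BBH} belongs to $[-1/2,1/2]$, whereas the algebraic quotient of \cite{BBH} belongs to a slightly shorter interval (Remark \ref{compare}). For every genus and rank, Theorem \ref{main} shows:
\begin{itemize}
\item that $C:GM^I\to\M^I$ is a smooth equivariant homeomorphism if $b-a<1$, which covers the original algebraic space;
\item that if $b-a=1$, which covers the original symplectic space, $C$ becomes a homeomorphism once one forgets how an eigenspace of the holonomy is divided between the weights $a$ and $b$;
\item that on the stable locus $C$ takes the symplectic form to a K\"ahler form, so that the moment maps and the complexified actions correspond;
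\item that the reductions on both sides are parabolic moduli spaces.
\end{itemize}
The third point involves a further change. The K\"ahler form on $\M^I$ is not the Fubini-Study form used in \cite{BBH}; Section \ref{line} shows why. Also, no action of $\GL(n,\C)^\ell$ on $GM$ is constructed in \cite{BBH}, and we take it to be the complexification of the unitary action.

The heart of the proof is Lemma \ref{key}: a map between two unitary objects is exactly as far from being a holomorphic morphism as its adjoint is. This gives the injectivity of $C$, the injectivity of its differential, and the K\"ahler property. Surjectivity then follows from compactness and connectedness.

That last step is the continuity method of \cite{NS}. Lemma \ref{key} is a linear form of the moment map picture of Atiyah and Bott \cite{AB}, developed for surfaces with boundary in \cite{Do,MeW,Wo}; its boundary term is the metric on a loop group orbit \cite{PS}. The quotient construction follows \cite{Gi,HL,BBH}, with stability phrased as in King \cite{Ki} and torsion admitted at the critical weight as in \cite{NR}. The degeneration of Jeffrey's form at holonomy $-1$, and its removal by a small deformation, appear for $SU(2)$ in Manolescu and Woodward \cite{MaW}. No result of \cite{BBH} is used.

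Sections \ref{alg} and \ref{symp} set up the two spaces. The correspondence is proved in Section \ref{corr}, and Section \ref{ex} contains the examples.

\section{Moduli of framed bundles}\label{alg}

\subsection{Definitions}
Fix a smooth projective complex curve $X$ of genus $g$, distinct points $p_1,\dots,p_\ell$ with $\ell\ge1$, a rank $n\ge1$ and a degree $\delta_0$. Our intervals $I=[a,b]$ have rational endpoints and satisfy
\begin{equation}\label{adm}
a<0<b,\qquad \lambda:=b-a\le1,\qquad a<-\frac{\delta_0}{n\ell}<b .
\end{equation}
For $[-1/2,1/2]$ this is the range of degrees in \cite{BBH}.

A \emph{framed sheaf} $\E$ consists of a coherent sheaf $E$, finite dimensional vector spaces $W$ and $Q_i$, and linear maps $q_i:E_{p_i}\oplus W^n\to Q_i$, where $E_{p_i}$ is the fibre. Morphisms are maps of $E,W,Q_i$ commuting with the $q_i$. This is an abelian category, on which
$$\Theta(\E)=\deg E+\ell b\rk E-\lambda\sum_i\dim Q_i+\kappa\dim W,\qquad \kappa=-\delta_0-\ell na,$$
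is additive. We call $\E$ a \emph{framed bundle} if $E$ is locally free, $\dim W\le1$ and the $q_i$ are onto; we then put $g_i=\ker q_i$. We call $\E$ \emph{standard} if $E$ has rank $n$ and degree $\delta_0$, $W=\C$ and $\dim Q_i=n$; then $\Theta(\E)=0$. The standard framed bundles are the Grassmannian framed bundles of \cite{BBH}.

\begin{dfn}
A framed sheaf is \emph{semistable} if $\Theta$ vanishes on it and is $\le0$ on its subobjects. It is \emph{stable} if moreover it is nonzero and $\Theta<0$ on its proper nonzero subobjects. A direct sum of stable objects is \emph{polystable}.
\end{dfn}

By additivity, the semistable objects form an abelian subcategory whose simple objects are the stable ones. Write $\langle F,W'\rangle$ for the subobject generated by $F\subset E$ and $W'\subset W$, and $\Pi$ for the projection $E_{p_i}\oplus W^n\to E_{p_i}$.

Let $\E$ be a framed bundle with $\Theta(\E)=0$. For a subbundle $E'$ of rank $n'$, with quotient $E''$ of rank $n''$, put $s_i'=\dim(g_i\cap E'_{p_i})$ and $t_i''=\dim E_{p_i}/(E'_{p_i}+\Pi g_i)$. Then
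\begin{align}
\Theta\langle E',0\rangle&=\deg E'+\sum_i(an'+\lambda s_i'),\label{sub}\\
\Theta\langle E',W\rangle&=-\deg E''-\sum_i(bn''-\lambda t_i'').\label{quot}
\end{align}

\begin{lem}\label{sat}
Semistability of $\E$ can be tested on the subobjects in \eqref{sub} and \eqref{quot}. So can stability, if $\lambda<1$ or if $\Pi g_i=E_{p_i}$ for all $i$.
\end{lem}

\begin{proof}
Given a subobject $\mathcal F=(F,W',Q_i')$, let $E'$ be the saturation of $F$ and $m$ the length of $E'/F$. Passing to $\langle E',W'\rangle$ raises the degree by $m$ and $\sum\dim Q_i'$ by at most $m$, so it does not lower $\Theta$.

For stability, let $\Theta(\mathcal F)=0$. If $\langle E',W'\rangle=0$, then $\mathcal F=0$. If $\langle E',W'\rangle=\E$, then $m=\lambda\sum\dim Q_i/Q_i'$. The sum is at most $m$, and it vanishes if $\Pi g_i=E_{p_i}$ for all $i$, since $W^n$ then maps onto $Q_i$. Either hypothesis gives $m=0$ and $\mathcal F=\E$.
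\end{proof}

\subsection{The quotient}
Let $E(k)$ be the twist of $E$ by a fixed line bundle of large degree $k$, trivialized at the $p_i$. Put
$$N=k+1-g-\ell b,\qquad p=\delta_0+n(k+1-g),\qquad V=\C^p .$$
We require $N>g$ and $\delta_0+nk>2g$. Let $Y$ be the projective scheme of quotients $V\otimes\mathcal O_X\to E(k)$, with $E$ of rank $n$ and degree $\delta_0$, together with $n$-dimensional quotients $Q_i$ of $E_{p_i}\oplus\C^n$. Taking determinants gives Gieseker's morphism \cite{Gi} to the projective bundle $\mathbb P$ over the Picard variety with fibres $\mathbb P\Hom(\Lambda^nV,H^0(\det E(k)))$. The $Q_i$ are points of the Grassmannian $\mathbb G$ of quotients of $V\oplus\C^n$. We obtain a $\GL(V)$-equivariant morphism $f:Y\to\mathbb P\times\mathbb G^\ell$, and we use the ample rational linearization
$$\mathcal O_{\mathbb P}(N)\boxtimes\mathcal O_{\mathbb G}(\lambda)^{\boxtimes\ell}\otimes(\det V)^{-1}.$$
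Let $Y^{ss}$ be the inverse image of the semistable locus.

\begin{prop}
The points of $Y^{ss}$ are the semistable standard framed sheaves equipped with an isomorphism $V\cong H^0(E(k))$.
\end{prop}

\begin{proof}
For $F\subset E$ and $W'\subset\C$, put
\begin{align*}
r(F,W')&=\chi(F(k))-\Theta\langle F,W'\rangle\\
&=N\rk F+\lambda\sum_i\dim q_i(F_{p_i}\oplus W'^n)-\kappa\dim W'.
\end{align*}
This increases with $F$. Also $r(E,\C)=p$, and $r(F,\C)\le p-N$ if $\rk F<n$. For $V'\subset V$, let $E_{V'}\subset E$ be the subsheaf it generates.

Take a one-parameter subgroup of $\GL(V)$, and let $V_j$ and $W_j$ be the parts of $V$ and of $W=\C$ of weight $\le j$. Put $h_j=r(E_{V_j},W_j)-\dim V_j$, which vanishes for $|j|$ large. The Mumford weight is $-\sum j(h_j-h_{j-1})=\sum h_j$. Any single pair $(V',W')$ can be isolated by using the weights $-1,0$ or $0,1$. So the Hilbert-Mumford criterion \cite{MFK} reads
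\begin{equation}\label{HM}
\dim V'\le r(E_{V'},W')\qquad\text{for all }V',W'.
\end{equation}

Assume \eqref{HM}. Applied to the kernel of $V\to H^0(E(k))$, it shows that this map is injective. If there were a nonzero map $E(k)\to K_X$, the kernel of $V\to H^0(K_X)$ would give $p-g\le p-N$. Hence $H^1(E(k))=0$ and $V=H^0(E(k))$. Taking $V'=H^0(F(k))$ now gives $\Theta\langle F,W'\rangle\le0$.

Conversely, let $\E$ be semistable. We claim that $h^0(F(k))\le r(F,W')$. If $H^1(F(k))=0$, this is semistability. Otherwise, following a device of \cite{BBH}, take the kernel $F'(k)$ of a nonzero map $F(k)\to K_X$. By induction on the rank,
$$h^0(F(k))\le h^0(F'(k))+g\le r(F',W')+g\le r(F,W').$$
For $y\in X$, a nonzero map $E(k)\to K_X(y)$ with kernel $F(k)$ would now give $p\le h^0(F(k))+g\le p-N+g$. So $E(k)$ has no $H^1$ and is globally generated, and the claim gives \eqref{HM}.
\end{proof}

The point of $\mathbb P$ determines the quotient $E/\text{torsion}$. The torsion of a semistable object injects into $\bigoplus Q_i$, as a kernel would have $\Theta>0$. Thus $f$ is injective on $Y^{ss}$, hence finite over the semistable locus, and $Y^{ss}$ has a projective good quotient by $\GL(V)$.

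The set $\widetilde R\subset Y^{ss}$ where $E$ is locally free is open in a bundle of products of Grassmannians over the usual smooth irreducible open subset of the Quot scheme \cite[Chapter 5]{Ne}. It has dimension $p^2+n^2(g-1+\ell)$. As in \cite{BBH}, define $\M^I$ to be the quotient of its closure. This is an irreducible projective variety, or is empty, and $\GL(n,\C)^\ell$ acts on it through the summands $\C^n$.

\begin{prop}\label{points}
\begin{enumerate}
\item If $\E'\subset\E$ and $\Theta(\E')=0$, then $\E$ and $\E'\oplus\E/\E'$ give the same point of $\M^I$.
\item Non-isomorphic polystable objects give different points.
\item The stable objects form the full inverse image of a Zariski open set $\M^s$, which is smooth of dimension $n^2(g-1+\ell)$.
\end{enumerate}
\end{prop}

\begin{proof}
Scaling the extension to zero gives (1). Let $\mathcal F$ lie in the orbit closure of a polystable $\E$. By semicontinuity, $\dim\Hom(\mathcal S,\mathcal F)\ge\dim\Hom(\mathcal S,\E)$ for each stable $\mathcal S$. So $\E$ embeds in $\mathcal F$, and the two are isomorphic, having the same invariants. Thus polystable orbits are closed, which gives (2).

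The stabilizer of a point is the group of automorphisms which are the identity on $W$. It is trivial for a stable object and infinite for a nontrivial direct sum. With (1), this shows that the stable objects are the points with closed orbit and finite stabilizer. They lie in $\widetilde R$, because $\Theta\langle F,0\rangle\ge0$ for a torsion subsheaf $F$. This gives (3).
\end{proof}

\begin{remark}\label{compare}
The group in \cite{BBH} is $\mathrm{SL}(V)\times\C^*$, acting through an isogeny onto $\GL(V)$. Up to scale, a linearization is determined by the ratio of the two polarizations and by the upper bound which the centre imposes on $\sum\dim(g_i\cap E_{p_i})$. For us these are $N/\lambda$ and $\kappa/\lambda$. The weights chosen in \cite{BBH} give
$$k_0=k-g+\tfrac12\qquad\text{and}\qquad s=\Bigl(\frac{\ell n}2-\delta_0\Bigr)\frac{k_0+\ell}{k_0+3\ell/2}.$$
So the quotient constructed there is $\M^{I_k}$, where $I_k$ has
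$$\lambda=\frac{n(k_0+\frac12)+\delta_0}{n(k_0+\ell)-s}<1,\qquad \ell b=\tfrac12+k_0(1-\lambda).$$
These intervals tend to $[-1/2,1/2]$, so they satisfy \eqref{adm} for large $k$. The inequalities of \cite[Definition 2.1]{BBH} test the two factors of the group separately; ours test the whole group.
\end{remark}

\section{Grassmannian extended moduli spaces}\label{symp}

\subsection{Unitary data}
Consider tuples $x=(H,W,A_j,B_j,g_i)$, where $H$ and $W$ are Hermitian spaces with $\dim W\le1$, where $A_j,B_j\in U(H)$ for $1\le j\le g$, and where the $g_i$ are subspaces of $H\oplus W^n$. Let $P_i$ be the orthogonal projection onto $g_i$, with diagonal blocks $P_i^H$ and $P_i^W$. Set
$$\delta_i=a+\lambda P_i^H,\qquad M_i=\exp(2\pi\ii\,\delta_i).$$
The spectrum of $\delta_i$ lies in $I$. Its $b$-eigenspace is $H\cap g_i$, and its $a$-eigenspace is $H_i^-=H\cap g_i^\perp$, the orthogonal complement of $\Pi g_i$ in $H$. We impose
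\begin{equation}\label{rel}
\Phi:=\prod_j[A_j,B_j]\prod_iM_i=1 .
\end{equation}

Fix disjoint closed coordinate discs $|z|\le1$ about the $p_i$, and let $\Sigma$ be the complement of their interiors. Join the points $z=1$ by paths, and choose standard generators of the fundamental group. Then $x$ defines a flat unitary bundle on $X^*=X\setminus\{p_1,\dots,p_\ell\}$, with fibre $H$ along the paths and clockwise monodromy $M_i$ about $p_i$. Multiplying the flat frame by $z^{\delta_i}$ gives a single-valued frame, which extends it to a holomorphic bundle $E$ on $X$. On the $i$-th disc,
\begin{equation}\label{local}
E=\mathcal O\otimes H,\qquad\nabla=d+\delta_i\,\frac{dz}z,\qquad |e|_E=\bigl|\,|z|^{\delta_i}e\,\bigr|_H .
\end{equation}
In particular $E_{p_i}=H$, and we have a framed bundle $C(x)=(E,W,g_i)$. The residue theorem gives $\deg E=-\sum\tr\delta_i$. Since $\dim Q_i=\tr(1-P_i)$, we get
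\begin{equation}\label{trace}
\Theta(C(x))=\kappa\dim W-\lambda\sum_i\tr(1-P_i^W).
\end{equation}
We call $x$ a \emph{unitary datum} if this vanishes. That is automatic when $W=0$, so the orthogonal summands of a datum are again data. The data with $C(x)$ standard form the compact space
$$GM^I=\Bigl\{(A_j,B_j,g_i)\in U(n)^{2g}\times\mathrm{Gr}_n(2n)^\ell\ \Big|\ \Phi=1,\ \sum\tr\delta_i=-\delta_0\Bigr\}\Big/U(n).$$
For $I=[-1/2,1/2]$ this is the symplectic quotient $GM_{n,\delta_0}$ of \cite{BBH}. Indeed, the definition of $\delta_i$ is the moment map equation there, and we have used $\ell-1$ copies of $U(n)$ to make the transport along the paths trivial.

Call $x$ \emph{normalized} if $\lambda<1$ or if all $H_i^-$ vanish. Eigenvalues belonging to normalized data differ by less than $1$; in particular $\delta_i$ is then a polynomial in $M_i$. If $\lambda<1$, put $x^\flat=x$. If $\lambda=1$, define $x^\flat$ by replacing $g_i$ with $g_i\oplus H_i^-$. This raises the eigenvalue $a$ to $b$, and changes neither $M_i$ nor $P_i^W$. The frame \eqref{local} is multiplied by $z$ on $H_i^-$, so we have a Hecke transform
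\begin{equation}\label{hecke}
0\to C(x^\flat)\to C(x)\to\bigoplus_i\mathcal T_i\otimes H_i^-\to0 .
\end{equation}
Here $\mathcal T_i$ is the skyscraper sheaf $\C$ at $p_i$, with $W=0$ and all the maps $q$ bijective. For $\lambda=1$ it is stable. In all cases, then, $x^\flat$ is a normalized datum.

\subsection{The moment map and its reductions}
A smooth family of standard data can be realized by flat connections on a fixed Hermitian bundle over $\Sigma$, with fixed boundary frames. A tangent vector is then a pair $v=(\sigma,\dot P_i)$, where $\sigma$ is a skew-Hermitian one-form with $\nabla\sigma=0$, which restricts to $\ii\,\dot\delta_i\,d\theta$ on the $i$-th circle. The forms of Jeffrey and of the Grassmannians add up to the closed form
\begin{equation}\label{omega}
\omega(v,v')=-\frac1{2\pi}\int_\Sigma\tr(\sigma\wedge\sigma')-\lambda\ii\sum_i\tr\bigl(P_i[\dot P_i,\dot P_i']\bigr).
\end{equation}
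Put $\mu_i=\ii(b-\lambda P_i^W)$. Let $u$ be any skew-Hermitian endomorphism of $E$ over $\Sigma$, with mean value $u_{i,0}$ on the $i$-th circle, and let $\eta_i\in\mathfrak u(n)$. Stokes' theorem and the identity $\tr(P[\dot P,[\xi,P]])=\tr(\xi\dot P)$ give
\begin{equation}\label{moment}
\omega\bigl(v,(-\nabla u,[u_{i,0}\oplus\eta_i,P_i])\bigr)=\sum_i\tr(\dot\mu_i\eta_i),
\end{equation}
the two terms $\pm\ii\tr(\dot\delta_iu_{i,0})$ having cancelled. Thus $\omega$ descends to $GM^I$, and $\mu=(\mu_i)$ is a moment map for the action of $U(n)^\ell$ on the summands $\C^n$.

Fix conjugacy classes $\underline\delta$ of Hermitian matrices with spectra in $I$ and total trace $-\delta_0$. The solutions $(A_j,B_j,\delta_i)$ of \eqref{rel} in these classes, modulo $U(n)$, form the parabolic moduli space $PM_{\underline\delta}$ in its unitary description \cite{MS,Je}. As in \cite{BBH}, both endpoints of $I$ are allowed as weights.

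\begin{prop}\label{red}
The matrices $\mu_i$ and $\ii\,\delta_i$ are conjugate, and the planes $g_i$ with given $\delta_i$ form one $U(n)$-orbit. Hence the reduction of $GM^I$ at $\ii\,\underline\delta$ is $PM_{\underline\delta}$.
\end{prop}

\begin{proof}
Write $g_i$ as the image of an isometry $H\to H\oplus\C^n$. Polar decomposition of its two components gives $g_i=\{(Se,\gamma(1-S^2)^{1/2}e)\mid e\in H\}$, with $0\le S\le1$ and $\gamma$ unitary, and all such $S,\gamma$ occur. Then $\delta_i=a+\lambda S^2$ and $\mu_i=\ii\,\gamma\delta_i\gamma^{-1}$.
\end{proof}

\section{The correspondence}\label{corr}

We first check that $C$ takes values in the moduli space.

\begin{prop}\label{ss}
For every unitary datum $x$, the object $C(x)$ is semistable. If $x$ is normalized, it is polystable. If $x$ is normalized and indecomposable, it is stable.
\end{prop}

\begin{proof}
Filter $E_{p_i}=H$ by the sums $H_{\ge c}$ of the eigenspaces of $\delta_i$ with eigenvalue $\ge c$. For a subbundle $E'$ with quotient $E''$, this induces weights on $E'_{p_i}$ and $E''_{p_i}$, with sums $w_i'$ and $w_i''=\tr\delta_i-w_i'$. The weight $b$ occurs $s_i'$ times in $E'$, and the weight $a$ occurs $t_i''$ times in $E''$. So
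\begin{equation}\label{wts}
an'+\lambda s_i'\le w_i',\qquad w_i''\le bn''-\lambda t_i'' .
\end{equation}
Both \eqref{sub} and \eqref{quot} are therefore at most $\deg E'+\sum w_i'$.

Since $b\le a+1$, a local holomorphic section with value in $H_{\ge c}$ has norm $O(|z|^c)$ for $c\in I$. Take a meromorphic section $e$ of $\det E'$ with no zero or pole at the $p_i$. Using a frame of $E'$ adapted to the filtration, we see that $\log|e|-w_i'\log|z|$ is bounded above near $p_i$. As $E$ is flat, this function is subharmonic on a punctured disc, and so it extends subharmonically. Therefore
$$\frac1{2\pi}\Delta\log|e|=\operatorname{div}(e)+\sum_iw_i'p_i+\nu$$
for a measure $\nu\ge0$ on $X$. Integrating gives $\deg E'+\sum w_i'\le0$, and Lemma \ref{sat} gives semistability.

Now let $x$ be normalized, and let $\Theta\langle E',W'\rangle=0$. Then $\nu=0$. On $X^*$, in a flat frame, $\nu$ is the pull-back of the Fubini-Study form by the line $\det E'\subset\Lambda^{n'}E$. So $E'$ is parallel. It comes from a subspace $H'$ invariant under $A_j,B_j,M_i$, hence under $\delta_i$, and $E'_{p_i}=H'$.

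If $W'=0$, the first inequality of \eqref{wts} is an equality, so $\delta_i$ has only the eigenvalues $a,b$ on $H'$. Then $H'$ is spanned by vectors of $g_i$ and of $g_i^\perp$. If $W'=W$, the second inequality gives the same for the complement of $H'$ in $H$. In both cases $P_i$ preserves $H'\oplus W'^n$, which thus defines a summand of $x$. By Lemma \ref{sat}, an indecomposable $x$ gives a stable object. A general normalized $x$ is a sum of these.
\end{proof}

We thus have a $U(n)^\ell$-equivariant map $C:GM^I\to\M^I$. The transition functions of $E$ make sense for all complex solutions $(A_j,B_j,\delta_i)$ of \eqref{rel}, and depend holomorphically on them. Adding arbitrary planes $g_i$, we obtain a holomorphic family of framed bundles which does not depend on $I$. Near a semistable member, a local frame for $H^0(E(k))$ gives a holomorphic classifying map to $\widetilde R$. So $C$ is continuous, and it is \emph{smooth}, in the sense that it lifts locally to the restriction of a smooth map.

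\subsection{An identity}
Let $x,x'$ be normalized data with $W=W'=\C$. Define $L_i$ on $\Hom(H,H')$ by $L_i\xi=\delta_i'\xi-\xi\delta_i$. This operator is self-adjoint for the Hilbert-Schmidt product, with spectrum in $(-1,1)$.

Let $\mathbb T$ be the space of triples $(\psi,f_i,\phi_i)$, where $\psi$ is a smooth $(0,1)$-form on $\Sigma$ with values in $\Hom(E,E')$, each $f_i=\sum_{m<0}f_{i,m}z^m$ is a smooth loop in $\Hom(H,H')$, and $\phi_i\in\Hom(g_i,g_i'^\perp)$. With $\|\psi\|^2=\frac{\ii}{2\pi}\int_\Sigma\tr(\psi^*\wedge\psi)$, the expression
$$\|\psi\|^2-\sum_{i,\ m<0}\langle(m+L_i)f_{i,m},f_{i,m}\rangle+\lambda\sum_i|\phi_i|^2$$
is a positive definite Hermitian form on $\mathbb T$.

Let $u$ be a smooth section of $\Hom(E,E')$ over $\Sigma$, and let $c\in\C$. Expand $u=\sum u_{i,m}z^m$ on the $i$-th circle, where the frames \eqref{local} are unitary. Put $\hat u_i=u_{i,0}\oplus c$ and
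$$D(u,c)=\Bigl(-\bar\partial u,\ \sum_{m<0}u_{i,m}z^m,\ (1-P_i')\hat u_iP_i\Bigr)\in\mathbb T .$$
This vanishes exactly when $(u,c)$ extends to a morphism $C(x)\to C(x')$. Exchanging $x$ and $x'$, we can also form $D(u^*,\bar c)$.

\begin{lem}\label{key}
One has $\|D(u,c)\|=\|D(u^*,\bar c)\|$.
\end{lem}

\begin{proof}
By flatness, $d\tr(u^*\nabla u)=\tr(\nabla u^*\wedge\nabla u)$. On the $i$-th circle, which $\partial\Sigma$ traverses clockwise, $\nabla u=(\partial_\theta u+\ii L_iu)d\theta$. So
$$\|\bar\partial u\|^2-\|\bar\partial u^*\|^2=\sum_{i,m}\langle(m+L_i)u_{i,m},u_{i,m}\rangle .$$
The terms with $m<0$ give minus the middle term of $\|D(u,c)\|^2$. Those with $m>0$ give the middle term of $\|D(u^*,\bar c)\|^2$. By \eqref{trace}, $\sum\tr P_i^W=\sum\tr P_i'^W$, so the terms with $m=0$ add up to
$$\lambda\sum_i\bigl(|P_i'\hat u_i|^2-|\hat u_iP_i|^2\bigr)=\lambda\sum_i\bigl(|(1-P_i)\hat u_i^*P_i'|^2-|(1-P_i')\hat u_iP_i|^2\bigr).$$
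Rearranging gives the result.
\end{proof}

\begin{prop}\label{inj}
Two points $x,x'$ of $GM^I$ have the same image in $\M^I$ if and only if $x^\flat\cong x'^\flat$.
\end{prop}

\begin{proof}
By \eqref{hecke} and Propositions \ref{points} and \ref{ss}, the image of $x$ has as its polystable representative the sum of $C(x^\flat)$ and $\dim g_i^\flat-n$ copies of each $\mathcal T_i$. Dividing out the torsion, we see that the images agree if and only if $C(x^\flat)\cong C(x'^\flat)$.

Let $(u,1)$ be such an isomorphism. Then $D(u,1)=0$, so $D(u^*,1)=0$. Hence $u$ is parallel, it is constant on each circle, and $\hat u_i$ intertwines the projections. So $u$ is given by one invertible matrix which intertwines $x^\flat$ and $x'^\flat$, as does its adjoint. Its unitary part is the required isomorphism.
\end{proof}

\subsection{The stable locus}
Put $GM^s=C^{-1}(\M^s)$. By \eqref{hecke}, its points are normalized.

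\begin{prop}\label{diff}
The space $GM^s$ is a manifold, and $C$ maps it diffeomorphically onto an open subset of $\M^s$. For the induced complex structure $J$, the form $\omega$ is K\"ahler.
\end{prop}

\begin{proof}
We first show that $\Phi$ is a submersion at $x\in GM^s$, by a computation like Goldman's \cite{Go}. Let $\xi\in\mathfrak u(n)$ be orthogonal to the image of $d\Phi\,\Phi^{-1}$. Conjugating the factors $F$ of \eqref{rel} one at a time, from the left, shows that $\xi$ commutes with each $F$. So $\xi$ is orthogonal to the image of each $dF\,F^{-1}$.

For $F=[A,B]$, varying $A$ shows that $A^{-1}\xi A$ commutes with $B$, and varying $B$ then shows that it commutes with $A$. So $\xi$ commutes with both. For $F=M_i$, the matrix $\xi$ commutes with $\delta_i$, as $x$ is normalized. Orthogonality then says that $\tr((\xi\oplus0)\dot P_i)=0$ for all $\dot P_i$, so $\xi\oplus0$ commutes with $P_i$. Thus $(\xi,0)$ is an endomorphism of the stable object $C(x)$, and $\xi=0$. Stability also makes the action of $U(n)$ free. Hence $GM^s$ is a manifold of real dimension $2n^2(g-1+\ell)$, the same as $\M^s$.

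Now take $x'=x$ and write $Du=D(u,0)$. One deforms $C(x)$ by changing the $\bar\partial$-operator on $\Sigma$, the clutching maps on the circles, and the planes. A change of clutching which extends holomorphically over a disc amounts to a motion of the plane. So the tangent space of $\M^s$ is $\mathbb T/\operatorname{im}D$, and $dC$ sends $v=(\sigma,\dot P_i)$ to the class of
$$(\sigma^{0,1},\,0,\,(1-P_i)\dot P_iP_i),$$
which we also denote by $v$. On triples of this shape, \eqref{omega} is $-2\operatorname{Im}\langle\ ,\ \rangle$. We extend $\omega$ to $\mathbb T$ by this formula, so that $\omega(h,\ii h)=2\|h\|^2$.

Let $u,u'$ be skew-Hermitian. Formula \eqref{moment}, and Lemma \ref{key} applied to $u+\ii u'$, give respectively
\begin{equation}\label{iso}
\omega(v,Du)=0,\qquad\omega(Du,Du')=0 .
\end{equation}
Suppose $dC(v)=0$, say $v=Du+\ii Du'$. Pairing with $Du'$ gives $Du'=0$. So $v=Du$, and the middle component shows that $u$ is constant on each circle. Thus $v$ is an infinitesimal unitary change of gauge, and is zero in $GM^s$. So $dC$ is injective, and therefore bijective. With Proposition \ref{inj}, this proves the first assertion.

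Finally, write $\ii v=Jv+Du+\ii Du'$ and put $h=v-Du'$. Then $\ii h=Jv+Du$. For two tangent vectors, \eqref{iso} gives
$$\omega(v_1,Jv_2)=\omega(h_1,\ii h_2)=2\operatorname{Re}\langle h_1,h_2\rangle .$$
This is symmetric, and it is positive definite because $h$ represents $dC(v)$.
\end{proof}

\begin{prop}\label{surj}
The map $C:GM^I\to\M^I$ is surjective.
\end{prop}

\begin{proof}
The image is compact. Its intersection with $\M^s$ is therefore closed in $\M^s$, and it is open by Proposition \ref{diff}. As $\M^I$ is irreducible, $\M^s$ is connected and dense if it is not empty. So it is enough to find one point of $GM^s$.

Any standard datum with all eigenvalues in $(a,b)$ will do. It is normalized, and it is indecomposable because a summand with $W=0$ has only the eigenvalues $a,b$. If $g\ge1$, take $\delta_i=-\delta_0/(n\ell)$. Take for $A_1,B_1$ a diagonal matrix and a cyclic permutation with commutator $\exp(2\pi\ii\,\delta_0/n)$, and let the other $A_j,B_j$ be $1$.

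Let $g=0$ and $\M^I\ne\emptyset$. A general point $\E$ of $\widetilde R$ has $E=\bigoplus\mathcal O(d_j)$ with $|d_j-d_{j'}|\le1$, and its planes are graphs of isomorphisms. By \eqref{sub}, \eqref{quot} and Lemma \ref{sat}, $\E$ is semistable for an interval exactly when that interval contains the numbers $-d_j/\ell$, and is stable when they lie in its interior. If they lie in $(a,b)$, take $\delta_i=\operatorname{diag}(-d_j/\ell)$.

Otherwise we pass to a limit. Since $a$ and $b$ are not integers, $\ell\ge2$. So the $-d_j/\ell$ are interior to some rational interval $I'$ of length $1$. For small rational $t>0$ they are interior to $(1-t)I+tI'$, which satisfies \eqref{adm}. By the case already treated, $\E\cong C(x_t)$ for a datum $x_t$ belonging to that interval. As $t\to0$, a subsequence converges to some $x\in GM^I$. The classifying map of our holomorphic family is continuous, so $C(x)$ is the point defined by $\E$. The image of $C$ is thus dense, and it is closed.
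\end{proof}

These results combine as follows. For $b-a=1$, let $\underline\delta^\flat$ be obtained from $\underline\delta$ by raising each weight $a$ to $b$.

\begin{thm}\label{main}
Let $I=[a,b]$ satisfy \eqref{adm}. The map $C:GM^I\to\M^I$ is smooth, surjective and $U(n)^\ell$-equivariant.
\begin{enumerate}
\item If $b-a<1$, it is a homeomorphism. If $b-a=1$, it induces a homeomorphism from the quotient of $GM^I$ by the relation $x^\flat\cong x'^\flat$. It is then an open embedding on the set where no $\delta_i$ has both $a$ and $b$ as eigenvalues.
\item One has $\mu=\mu'\circ C$ for a continuous map $\mu':\M^I\to\mathfrak u(n)^\ell$. On the stable loci, $C$ is a diffeomorphism taking $\omega$ to a K\"ahler form, and the actions of $U(n)^\ell$ are Hamiltonian with moment maps $\mu$ and $\mu'$.
\item The complexified action on $GM^s$ extends to a continuous action of $\GL(n,\C)^\ell$ on $GM^I$, or on its quotient if $b-a=1$, for which $C$ is equivariant.
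\item The reductions of both spaces at $\ii\,\underline\delta$ are $PM_{\underline\delta}$, and $C$ induces the identity, with one exception. If $b-a=1$ and some $\delta_i$ has both $a$ and $b$ as eigenvalues, the reduction of $\M^I$ is $PM_{\underline\delta^\flat}$, and $C$ induces the Hecke transform $PM_{\underline\delta}\to PM_{\underline\delta^\flat}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{surj}, $C$ is a continuous surjection from a compact space to a Hausdorff one, and so is a quotient map. Proposition \ref{inj} gives its fibres. The datum $x^\flat$ determines the $P_i^W$, so $\mu$ descends to $\M^I$. It therefore also determines the spectrum of $\delta_i$. If $\lambda=1$ and $a,b$ do not both occur in this spectrum, then $H_i^-$ is either zero or the whole $b$-eigenspace of $\delta_i^\flat$, and the spectrum says which. So $x^\flat$ determines $x$ on the set in (1), which is open and a union of fibres. This proves (1).

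Part (2) now follows from \eqref{moment} and Proposition \ref{diff}. On the stable loci $C$ is an equivariant biholomorphism, so it takes the complexified action to the algebraic action of $\GL(n,\C)^\ell$. That action is defined on all of $\M^I$, and (3) follows from (1).

Part (4) follows from (1) and Proposition \ref{red}, apart from the exceptional case. There, $x\mapsto(A_j,B_j,\delta_i^\flat)$ induces a continuous surjection from the reduction of $\M^I$ to $PM_{\underline\delta^\flat}$. Suppose that $x$ and $x'$ give the same tuple. Then $\delta_i'=\beta\delta_i\beta^{-1}$ for a unitary $\beta$ which is the identity on the orthogonal complement of the $b$-eigenspace of $\delta_i^\flat$. By Proposition \ref{red}, $g_i'=(\beta\oplus\gamma)g_i$ for some $\gamma\in U(n)$. As $g_i^\flat$ contains that eigenspace, $g_i'^\flat=(1\oplus\gamma)g_i^\flat$. So the surjection is injective, and is a homeomorphism.
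\end{proof}

\section{Examples}\label{ex}

\subsection{Rank two, with two points}\label{counter}
Take $g=0$, $\ell=n=2$, $\delta_0=0$ and $I=[-1/2,1/2]$. The relation is $M_1M_2=1$. Consider the open subset of $GM^I$ on which $[\delta_1,\delta_2]\ne0$. Both $\delta_i$ commute with the $2\times2$ matrix $M_1$, which must therefore be scalar. Neither $\delta_i$ is scalar, so both have eigenvalues $\pm1/2$. Thus $g_i=\Lambda_i\oplus\Lambda_i'$ for lines $\Lambda_i\subset H$ and $\Lambda_i'\subset\C^2$. The only condition is that $\Lambda_1$ and $\Lambda_2$ be neither equal nor orthogonal, and their only $U(2)$-invariant is their angle. So this open set is
$$(0,\pi/2)\times\mathbb P^1\times\mathbb P^1 .$$
It has real dimension five, while a complex variety has a dense open subset which is locally a manifold of even dimension. The space $GM_{2,0}$ of \cite{BBH} is therefore homeomorphic to no complex variety, and no choice of stability condition can rescue the uncorrected statement.

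\subsection{Line bundles}\label{line}
Take $X=\mathbb P^1$, $n=1$, $\delta_0=0$, and the points $0,\infty$ with coordinates $Rz$ and $R/z$, where $R>1$. Then $\delta_1=-\delta_2=\delta$. The space $\M^I$ is a projective line, with the ratio $w$ of the two framings as coordinate. The bundle $E$ has a section of norm $|z|^\delta$, whose values at the two marked points have norms $R^{-\delta}$ and $R^{\delta}$ in $H$. A general $g_i$ is the graph of a scalar of squared modulus $(b-\delta_i)/(\delta_i-a)$. Hence $C$ satisfies
$$|w|^2=R^{-4\delta}\,\frac{(b-\delta)(-a-\delta)}{(\delta-a)(b+\delta)} .$$
So $\mu'$ is not a semialgebraic function of $w$, whereas a Fubini-Study moment map is. Any other $\C^*$-equivariant homeomorphism differs from $C$ by a rescaling of $w$. Equivariance for the complexified action thus rules out the Fubini-Study moment map.

\end{document}
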